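\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}[1]{#1_{(1)}}
\newcommand{\two}[1]{#1_{(2)}}
\newcommand{\three}[1]{#1_{(3)}}
\newcommand{\four}[1]{#1_{(4)}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
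\DeclareMathOperator{\Ad}{Ad}
\allowdisplaybreaks

\title{\bf Every crossed module is the bisection crossed module\\ of a Hopf algebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\parskip=.75ex

\begin{quote}{\bf Abstract} Han and Majid showed that the bisections of a left Hopf algebroid form a crossed module with its automorphisms. We remove the Hopf hypothesis and prove the converse. Thus, the invertible bisections of any left bialgebroid $\CL$ form a crossed module with $\Aut(\CL)$ and, over any field, every crossed module of groups is isomorphic to one of this form. The realising Hopf algebroid can be taken commutative and faithfully flat over its base. In particular, every 2-group occurs. We also show that bialgebroids with noetherian base, commutative or not, do not suffice.\end{quote}

\begin{quote}2020 Mathematics Subject Classification: 16T05, 18G45, 14L15, 20B27\end{quote}

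\section{\bf Introduction}

A groupoid has two kinds of symmetry, its automorphisms and its bisections. Conjugation by a bisection is an automorphism, automorphisms act on bisections, and together they form a crossed module or strict 2-group, see \cite{Mac,MeZhu}. Han and Landi \cite{HL20,HL21} found a noncommutative version for the Ehresmann-Schauenburg bialgebroid of a Hopf-Galois extension. The general theory is due to Han and Majid \cite{HM}. They defined a monoid $\CB(\CL)$ of bisections for any left bialgebroid $\CL$ over an algebra $B$, and proved that if $\CL$ is a left Hopf algebroid then this is a group and forms a crossed module with $\Aut(\CL)$. Later work has developed the related theories of cocycles and Galois extensions \cite{HM26,HS25,HS26}. Here we return to the crossed module and ask when it exists and what it can be.

The first question is answered in Theorem~\ref{thm:cross}. For every left bialgebroid, the group $\CB^\times(\CL)$ of invertible bisections forms a crossed module $\XX(\CL)$ with $\Aut(\CL)$. We write conjugation as the composite of a left and a right translation, so the Hopf-Galois map does not enter. For left Hopf algebroids this recovers the crossed module of \cite{HM}.

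Our main result, Theorem~\ref{thm:main}, answers the second question. Given any field $k$ and any crossed module of groups $\mu:M\to N$, we construct a commutative Hopf algebroid $\CL$ over $k$, faithfully flat over its base, such that
\[\big(\CB(\CL)\to\Aut(\CL)\big)\ \simeq\ \big(M\to N\big).\]
This is an isomorphism of crossed modules, not only an equivalence of 2-groups, and there is no restriction on $M$, $N$ or the characteristic. The theorem of Han and Majid thereby becomes a characterisation (Corollary~\ref{cor:char}). It also follows that the crossed module of any noncommutative bialgebroid is already that of a flat affine groupoid scheme.

For single groups, realisation theorems are classical. Every group is the automorphism group of a commutative ring \cite{dG}, and of an extension of any given field \cite{DG}. More recently, every countable group was realised as the outer automorphism group of a topological full group \cite{BT}. In the direction of 2-groups, Eilenberg and Mac\,Lane \cite{EM} realised every class in $H^3(Q,A)$ as the obstruction of a homomorphism $Q\to\mathrm{Out}(G)$, without requiring this to be an isomorphism. We are not aware of an earlier realisation theorem for crossed modules of bisections. The new difficulty is the kernel $A$ of $\mu$. It consists of vertical bisections, and the coproduct imposes a finiteness condition on these which tends to create unwanted limits. Indeed, Proposition~\ref{prop:noeth} shows that for a prime $\ell\ne\operatorname{char}k$, the crossed module $\bigoplus_{\mathbb N}\mathbb Z/\ell\to1$ does not come from any bialgebroid with left or right noetherian base. This rules out Hopf algebras, weak Hopf algebras and groupoids over algebraic varieties.

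The construction starts from a Hopf algebroid on which the given crossed module acts faithfully and enlarges it countably many times. Section~\ref{sec:act} sets up the tools. The steps of Section~\ref{sec:base} remove unwanted automorphisms of the base, and alternate with those of Section~\ref{sec:ver}, which remove unwanted vertical symmetries. Three ideas are borrowed. Attaching pieces to destroy symmetry goes back to Frucht and de Groot \cite{Fru,dG}. Identifying a map from its value on a generic element is as in Bergman's treatment of inner automorphisms \cite{Ber} and the theory of affine completeness \cite{KP}. Finally, we glue along idempotent maximal ideals of valuation rings, as in almost ring theory \cite{GR} and in analogy with N\'eron blowups of group schemes \cite{DHS}. The resulting algebras are very large and have no nontrivial vertical automorphisms. We do not address whether the subgroup of vertical automorphisms can be prescribed as well.

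\section{\bf Preliminaries}

We work over an arbitrary field $k$. Algebras and algebra maps are unital and $k$-linear, and $\ot$ means $\ot_k$.

\subsection{Recap of bialgebroids and bisections}

A left bialgebroid over an algebra $B$ consists of an algebra $\CL$, algebra maps $s:B\to\CL$ and $t:B^{op}\to\CL$ with commuting images, and a $B$-coring structure $(\Delta,\eps)$ for the bimodule $a.X.b=s(a)t(b)X$. Writing $\Delta X=\one X\ot_B\two X$, one requires
\begin{equation}\label{eq:bgd}
\one Xt(b)\ot_B\two X=\one X\ot_B\two Xs(b),\qquad \eps(XY)=\eps(Xs(\eps(Y)))=\eps(Xt(\eps(Y))),
\end{equation}
that $\Delta$ is unital and multiplicative, and that $\eps(1)=1$. A morphism is a pair of algebra maps, on the total algebras and on the bases, commuting with $s,t,\Delta,\eps$. An automorphism $(\Phi,\phi)\in\Aut(\CL)$ is {\em vertical} if $\phi=\id$.

One calls $\CL$ a {\em left Hopf algebroid} if $X\ot_{B^{op}}Y\mapsto\one X\ot_B\two XY$ is bijective. In this case the preimage $X_+\ot_{B^{op}}X_-$ of $X\ot_B1$ obeys \cite[Prop.~3.7]{Sch}
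\begin{equation}\label{eq:sch}
X_{+(1)}\ot_BX_{+(2)}\ot_{B^{op}}X_-=\one X\ot_BX_{(2)+}\ot_{B^{op}}X_{(2)-}.
\end{equation}
Exchanging $s,t$ and reversing $\Delta$ gives a left bialgebroid $\CL^{cop}$ over $B^{op}$, and $\CL$ is {\em anti-left Hopf} if $\CL^{cop}$ is left Hopf.

A {\em crossed module} is a group homomorphism $\mu:M\to N$ with an action $\la$ of $N$ on $M$ by automorphisms such that $\mu(n\la m)=n\mu(m)n^{-1}$ and $\mu(m)\la m'=mm'm^{-1}$. Morphisms are pairs of homomorphisms compatible with $\mu$ and $\la$. The kernel of $\mu$ is central and its image is normal.

\begin{defi}{\rm\cite[Def.~3.1]{HM}.}\label{def:bis}
A (left) bisection of $\CL$ is a unital linear map $\sigma:\CL\to B$ with $\phi_\sigma:=\sigma s\in\Aut(B)$ and
\[\sigma(t(b)X)=\sigma(X)b,\qquad\sigma(XY)=\sigma(Xt(\sigma(Y)))=\sigma(Xs(\phi_\sigma^{-1}\sigma(Y)))\]
for all $b\in B$ and $X,Y\in\CL$. It is vertical if $\phi_\sigma=\id$.
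\end{defi}

The axioms imply $\sigma(s(a)t(b)X)=\phi_\sigma(a)\sigma(X)b$. Our starting point is the following.

\begin{thm}{\rm\cite[Thm.~3.2, Prop.~3.5]{HM}.}\label{thm:HM}
The bisections of a left bialgebroid form a monoid $\CB(\CL)$ with unit $\eps$ and product
\[(\sigma*\eta)(X)=\sigma\big(s(\eta(\one X))\two X\big)=\phi_\sigma(\eta(\one X))\,\sigma(\two X),\]
and $\phi_{\sigma*\eta}=\phi_\sigma\phi_\eta$. If $\CL$ is left Hopf then $\CB(\CL)$ is a group with $\sigma^{-1}(X)=\phi_\sigma^{-1}\eps(X_+t(\sigma(X_-)))$, and it forms a crossed module with $\Aut(\CL)$ by
\[\Ad^L_\sigma(X)=s(\sigma(\one X))X_{(2)+}t(\sigma(X_{(2)-})),\qquad(\Phi,\phi)\la\sigma=\phi\sigma\Phi^{-1}.\]
\end{thm}

\subsection{Recap of commutative Hopf algebroids}

A {\em commutative Hopf algebroid} is a bialgebroid with $\CL$ and $B$ commutative such that, for each commutative algebra $C$, the algebra maps $B\to C$ and $\CL\to C$ are the objects and arrows of a groupoid \cite[App.~A1]{Rav}. Inversion is represented by an antipode exchanging $s$ and $t$. The maps $(g,h)\mapsto(gh,h)$ and $(g,h)\mapsto(g,gh)$ are bijections from composable pairs to pairs with a common target or source, so $\CL$ is both left and anti-left Hopf. We call $\CL$ {\em flat} if $s$ is flat. Both $s$ and $t$ are then faithfully flat, since $\eps s=\id$.

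In the commutative case a bisection is just an algebra map $\sigma:\CL\to B$ with $\sigma t=\id$ and $\sigma s$ bijective. An element $\zeta$ is {\em grouplike} if $\Delta\zeta=\zeta\ot_B\zeta$ and $\eps(\zeta)=1$. Such elements are the functors to the multiplicative group, so they form a subgroup of $\CL^\times$. A commutative algebra is {\em connected} if it is nonzero and its only idempotents are $0$ and $1$.

\section{\bf The crossed module of a bialgebroid}

Let $\CL$ be any left bialgebroid. The monoid $\CB(\CL)$ need not be a group. For example, it is $(k,\cdot)$ for the bialgebra $k[x]$ with $x$ grouplike. We therefore work with its group of units $\CB^\times(\CL)$. For a bisection $\sigma$, put
\[\bar\sigma=\phi_\sigma^{-1}\sigma,\qquad L_\sigma(X)=s(\sigma(\one X))\two X,\qquad R_\sigma(X)=t(\bar\sigma(\two X))\one X.\]

\begin{lem}\label{lem:trans}
The maps $L_\sigma,R_\sigma$ are algebra endomorphisms of $\CL$, and
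\begin{itemize}
\item[(1)] $L_\sigma s=s\phi_\sigma$, $\ L_\sigma t=t$, $\ \eps L_\sigma=\sigma$, $\ \Delta L_\sigma=(L_\sigma\ot_B\id)\Delta$;
\item[(2)] $R_\sigma s=s$, $\ R_\sigma t=t\phi_\sigma^{-1}$, $\ \eps R_\sigma=\bar\sigma$, $\ \Delta R_\sigma=(\id\ot_BR_\sigma)\Delta$;
\item[(3)] $L_{\sigma*\eta}=L_\sigma L_\eta$, $\ R_{\sigma*\eta}=R_\eta R_\sigma$, $\ L_\sigma R_\eta=R_\eta L_\sigma$.
\end{itemize}
Moreover, $\sigma\mapsto\bar\sigma$ is an anti-isomorphism of monoids $\CB(\CL)\to\CB(\CL^{cop})$.
\end{lem}
\begin{proof}
The map $L_\sigma$ is well defined because $\sigma(t(b)X)=\sigma(X)b$. By (\ref{eq:bgd}),
\[L_\sigma(XY)=s\big(\sigma(\one Xt(\sigma(\one Y)))\big)\two X\two Y=s(\sigma(\one X))\two Xs(\sigma(\one Y))\two Y=L_\sigma(X)L_\sigma(Y).\]
Part (1) follows from the coring axioms. Since $\sigma*\eta=\sigma L_\eta$, its last identity gives $L_\sigma L_\eta=L_{\sigma*\eta}$.

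Applying $\phi_\sigma^{-1}$ to the axioms of $\sigma$, we find
\[\bar\sigma t=\phi_\sigma^{-1},\quad\bar\sigma(s(b)X)=b\bar\sigma(X),\quad\bar\sigma(XY)=\bar\sigma(Xs(\bar\sigma(Y)))=\bar\sigma(Xt(\phi_\sigma\bar\sigma(Y))).\]
So $\bar\sigma$ is a bisection of $\CL^{cop}$, and the same construction for $\CL^{cop}$ returns $\sigma$. The left translation by $\bar\sigma$ in $\CL^{cop}$ is $R_\sigma$, so this is an algebra map obeying (2). Next,
\[(\bar\eta*\bar\sigma)(X)=\bar\eta R_\sigma(X)=\bar\eta(\one X)\,\phi_\eta^{-1}\bar\sigma(\two X)=\overline{\sigma*\eta}\,(X),\]
which proves the last assertion and $R_{\sigma*\eta}=R_\eta R_\sigma$. Finally, both $L_\sigma R_\eta(X)$ and $R_\eta L_\sigma(X)$ equal $s(\sigma(\one X))t(\bar\eta(\three X))\two X$.
\end{proof}

\begin{thm}\label{thm:cross}
For every left bialgebroid $\CL$, the maps
\[\Ad:\CB^\times(\CL)\to\Aut(\CL),\quad\Ad_\sigma=(L_\sigma R_\sigma^{-1},\phi_\sigma),\qquad(\Phi,\phi)\la\sigma=\phi\sigma\Phi^{-1}\]
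define a crossed module $\XX(\CL)$. If $\CL$ is left or anti-left Hopf then $\CB^\times(\CL)=\CB(\CL)$, and in the left Hopf case $\XX(\CL)$ is the crossed module of Theorem~\ref{thm:HM}.
\end{thm}
\begin{proof}
Let $\tau=\sigma^{-1}$ and $\phi=\phi_\sigma$, so that $\bar\tau=\phi\tau$. The equations $\sigma*\tau=\eps=\tau*\sigma$ read
\begin{equation}\label{eq:inv}
\bar\tau(\one X)\sigma(\two X)=\eps(X),\qquad\sigma(\one X)\bar\tau(\two X)=\phi\eps(X).
\end{equation}
By Lemma~\ref{lem:trans}, $\Ad_\sigma=L_\sigma R_\tau$ is an algebra automorphism with $\Ad_\sigma s=s\phi$ and $\Ad_\sigma t=t\phi$. The second equation in (\ref{eq:inv}) gives $\eps\Ad_\sigma=\sigma R_\tau=\phi\eps$. The map $R_\tau\ot L_\sigma$ descends to $\CL\ot_B\CL$ because $R_\tau t=t\phi$ and $L_\sigma s=s\phi$, and the first equation gives
\[(R_\tau\ot L_\sigma)\Delta X=\one X\ot_Bs\big(\bar\tau(\two X)\sigma(\three X)\big)\four X=\Delta X.\]
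Hence
\[(\Ad_\sigma\ot\Ad_\sigma)\Delta=(L_\sigma\ot R_\tau)(R_\tau\ot L_\sigma)\Delta=(L_\sigma\ot R_\tau)\Delta=\Delta\Ad_\sigma.\]
So $\Ad_\sigma\in\Aut(\CL)$, and $\Ad$ is a homomorphism by Lemma~\ref{lem:trans}(3).

The action $\la$ is transport of structure. It is therefore by group automorphisms, with $L_{\Phi\la\eta}=\Phi L_\eta\Phi^{-1}$ and $\Ad_{\Phi\la\eta}=\Phi\Ad_\eta\Phi^{-1}$. As left and right translations commute,
\[L_{\Ad_\sigma\la\eta}=L_\sigma L_\eta L_\sigma^{-1}=L_{\sigma*\eta*\sigma^{-1}}.\]
Applying $\eps$ gives the remaining axiom.

If $\CL$ or $\CL^{cop}$ is left Hopf then $\CB(\CL)$ is a group by Theorem~\ref{thm:HM} and Lemma~\ref{lem:trans}. In the first case, the formula for $\tau$ and (\ref{eq:sch}) give
\[R_\tau(X)=t\big(\eps(X_{+(2)}t(\sigma(X_-)))\big)X_{+(1)}=X_+t(\sigma(X_-)),\]
so that $\Ad_\sigma(X)=s(\sigma(\one X))R_\tau(\two X)=\Ad^L_\sigma(X)$.
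\end{proof}

For vertical $\sigma$, the automorphism $\Ad_\sigma$ is the one in \cite[Prop.~3.9]{HM}. If $\CL$ is commutative and $\zeta$ is grouplike, then Theorem~\ref{thm:HM} and (\ref{eq:inv}) give
\begin{equation}\label{eq:gl}
(\sigma*\eta)(\zeta)=\phi_\sigma(\eta(\zeta))\sigma(\zeta),\qquad\Ad_\sigma(\zeta)=s(\sigma(\zeta))\,t(\sigma(\zeta))^{-1}\zeta.
\end{equation}

\section{\bf Actions of a crossed module on Hopf algebroids}\label{sec:act}

We now fix a crossed module $\XX=(M,N,\mu,\la)$ and put $A=\ker\mu$ and $Q=N/\mu(M)$. Until Section~\ref{sec:real}, all algebras are commutative.

\subsection{$\XX$-algebroids}

\begin{defi}
An $\XX$-algebroid is a commutative Hopf algebroid $P$, with base denoted $B_P$, together with a morphism $\XX\to\XX(P)$. Thus $N$ acts by automorphisms $X\mapsto n\cdot X$, and there are bisections $\sigma_m$ for $m\in M$ with
\begin{equation}\label{eq:act}
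\sigma_{mm'}=\sigma_m*\sigma_{m'},\qquad\Ad_{\sigma_m}(X)=\mu(m)\cdot X,\qquad n\cdot\sigma_m(X)=\sigma_{n\la m}(n\cdot X).
\end{equation}
Morphisms of $\XX$-algebroids are required to commute with $N$ and with the $\sigma_m$.
\end{defi}

Each identity in (\ref{eq:act}) is between algebra maps, so it can be checked on generators. The tensor product over $k$ is the coproduct of $\XX$-algebroids. Any algebra with an action of $Q$ is an $\XX$-algebroid over itself, with $s=t=\sigma_m=\id$. The action is taken to be trivial if none is mentioned.

If $C$ is a $B_P$-algebra with a compatible $N$-action, the {\em pullback} $C\ot_{B_P}P\ot_{B_P}C$ is a Hopf algebroid over $C$. Its arrows between two points of $C$ are the arrows of $P$ between their images. It is an $\XX$-algebroid with the factorwise action of $N$ and
\[\sigma_m(c\ot X\ot c')=(\mu(m)\cdot c)\,\sigma_m(X)\,c',\]
since (\ref{eq:act}) holds on $s(C)$, $t(C)$ and $P$. We write $\CE=C\ot C$ for the pullback of $k$ to $C=k[\beta_n^{\pm1}:n\in N]$, where $\nu\cdot\beta_n=\beta_{\nu n}$. It has a grouplike element $\partial=t(\beta_1)s(\beta_1)^{-1}$, and a morphism $\CE\to k$ given by $\beta_n\mapsto1$.

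A morphism $f:P\to P'$ is {\em cartesian} if the map
\[B_{P'}\ot_{B_P}P\to P',\qquad b\ot X\mapsto s(b)f(X)\]
is bijective. Composites and tensor products of cartesian morphisms are cartesian, and if $f$ and $gf$ are cartesian then so is $g$. Let $f$ be cartesian and let $F$ be an algebra endomorphism of $P$ with $Fs=s$. Then there is a unique algebra endomorphism $f_*F$ of $P'$ with $(f_*F)s=s$ and $(f_*F)f=fF$. We put
\[\End_0(P)=\{\text{algebra endomorphisms }F\text{ of }P\ |\ Fs=s,\ Ft=t\}.\]
This contains both the vertical automorphisms and the left translations by vertical bisections. For $F\in\End_0(P)$, the requirement $f_*F\in\End_0(P')$ is in general a further condition on $F$.

\begin{defi}
An $\XX$-algebroid $P$ is {\em toric} if it is generated as an algebra by $s(B_P)$, $t(B_P)$ and grouplike elements. An $\XX$-algebroid $\CL$ is {\em admissible} if it is flat, is connected as an algebra, and has a jointly injective set of cartesian morphisms to toric $\XX$-algebroids.
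\end{defi}

Tensor products of toric $\XX$-algebroids are toric.

\subsection{The free $\XX$-algebroid on a grouplike element}

Let $W$ be the free abelian group on symbols $z_n$, $n\in N$, written multiplicatively. Let $U$ be the abelian group with generators $[m,n]$, for $m\in M$ and $n\in N$, and relations
\begin{equation}\label{eq:U}
[m'm,n]=[m',\mu(m)n]\,[m,n].
\end{equation}
Then $N$ acts by $\nu\cdot z_n=z_{\nu n}$ and $\nu\cdot[m,n]=[\nu\la m,\nu n]$, and $d[m,n]=z_nz_{\mu(m)n}^{-1}$ defines an equivariant homomorphism $d:U\to W$. The group algebra $\CT=k[U\times W]$ is a Hopf algebroid over $k[U]$ with
\[s(v)=v,\quad t(v)=v\,d(v),\quad\Delta(vw)=vw\ot w,\quad\eps(vw)=v\qquad(v\in U,\ w\in W).\]
It represents the action groupoid of $\Hom(W,C^\times)$ on $\Hom(U,C^\times)$. We write $z=z_1$.

\begin{lem}\label{lem:T}
(1) $\CT$ is a toric $\XX$-algebroid with $\sigma_m(v)=\mu(m)\cdot v$ and $\sigma_m(z_n)=[m,n]$.

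(2) For each grouplike $\zeta$ in an $\XX$-algebroid $P$, there is a unique morphism $\ev_\zeta:\CT\to P$ with $z\mapsto\zeta$. Moreover, $\ev_{\zeta\zeta'}(g)=\ev_\zeta(g)\ev_{\zeta'}(g)$ for all $g\in U\times W$.

(3) Choose representatives $n_q\in N$ for $q\in Q$, with $n_1=1$. Every element of $\ker d$ is a finite product $\prod_q[a_q,n_q]$ with $a_q\in A$. Also, $[a,1]\ne1$ for $1\neq a\in A$.
\end{lem}
\begin{proof}
(1) Extend $\sigma_m$ as an algebra map. Relation (\ref{eq:U}) gives
\[\big(\mu(m)\cdot[m',n]\big)[m,n]=[mm'm^{-1},\mu(m)n][m,n]=[mm',n].\]
Hence $\sigma_mt[m',n]=[mm',n][m,\mu(m')n]^{-1}=[m',n]$, so $\sigma_m$ is a bisection. By (\ref{eq:gl}), the same equation is the first identity of (\ref{eq:act}) on $z_n$. The second is $z_n(d[m,n])^{-1}=z_{\mu(m)n}$, and the third is the definition of the action on $U$. On $s(U)$, all three follow from the crossed module axioms.

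(2) We must send $z_n\mapsto n\cdot\zeta$ and, on the base, $[m,n]\mapsto c(m,n):=\sigma_m(n\cdot\zeta)$. By (\ref{eq:act}) and (\ref{eq:gl}),
\begin{gather*}
\nu\cdot c(m,n)=c(\nu\la m,\nu n),\qquad c(mm',n)=c(mm'm^{-1},\mu(m)n)\,c(m,n),\\
t(c(m,n))=s(c(m,n))\,(n\cdot\zeta)(\mu(m)n\cdot\zeta)^{-1}.
\end{gather*}
So this assignment is equivariant, respects (\ref{eq:U}) and commutes with $t$. It commutes with $s,\Delta,\eps,\sigma_m$ on generators by construction. The images of the generators are multiplicative in $\zeta$.

(3) Choose a set of representatives $r$ for $M/A$ which includes $1$. We have
\[[m',\mu(m)n_q]=[m'm,n_q][m,n_q]^{-1},\qquad[ma,n_q]=[m,n_q][a,n_q]\quad(a\in A).\]
Thus every element of $U$ has the form $\prod_q[a_q,n_q]\prod_{q,\,r\ne1}[r,n_q]^{e_{r,q}}$. The first factor lies in $\ker d$, while the elements $d[r,n_q]=z_{n_q}z_{\mu(r)n_q}^{-1}$ with $r\ne1$ are independent. This proves the first claim. For the second, define $\alpha:M\to A$ by $\alpha(ra)=a$. Since $\alpha(ma)=\alpha(m)a$, the assignment $[m',\mu(m)n_q]\mapsto\alpha(m'm)\alpha(m)^{-1}$ is well defined. It respects (\ref{eq:U}) and sends $[a,1]$ to $a$.
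\end{proof}

\subsection{Gluing along valuation rings}

For an infinite cardinal $\kappa$, choose an ordered field $\Gamma$ with $|\Gamma|>\kappa$. Let $V=V_\kappa$ be the localisation of the monoid algebra $k[x^\gamma:\gamma\in\Gamma_{\ge0}]$ at the ideal spanned by the $x^\gamma$ with $\gamma>0$. Every nonzero element of $V$ is a unit times some $x^\gamma$. So $V=k\oplus\fm$ is a valuation domain, and each element of its maximal ideal $\fm$ is a product of two such elements. We write $K$ for its field of fractions.

\begin{lem}\label{lem:V}
(1) Every algebra map from $V_\kappa$ to an algebra of cardinality at most $\kappa$ kills $\fm$.

(2) If $Y$ is a vector space and $y\in K\ot Y$ obeys $\fm y\subseteq V\ot Y$, then $y\in V\ot Y$.

(3) For any algebra $C$, the ideal $\fm\ot C$ of $V\ot C$ contains no nonzero idempotent.
\end{lem}
\begin{proof}
(1) For $\gamma>0$, the interval $(0,\gamma)$ has more than $\kappa$ elements. So the kernel contains $x^a-x^b=x^a(1-x^{b-a})$ for some $0<a<b<\gamma$, and hence contains $x^\gamma$.

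(2) By choosing a basis, we may assume $Y=k$. If $y$ has valuation $-\gamma<0$ then $x^{\gamma/2}y\notin V$.

(3) A nonzero idempotent has nonzero image in some residue field $k'$ of $V\ot C$, and hence in $V\ot k'$. The latter is a domain, being a localisation of $k'[x^\gamma:\gamma\ge0]$. So the image is $1$, which does not lie in $\fm\ot k'$.
\end{proof}

Given an algebra $C$, a family of $C$-algebras $C_i$ and rings $V_i=k\oplus\fm_i$ as above, we form the algebra
\begin{equation}\label{eq:glue}
C\oplus\bigoplus_i\fm_i\ot C_i,
\end{equation}
in which $C$ is a subalgebra and the $\fm_i\ot C_i$ are ideals with pairwise zero products. Its projections to $C$ and to the $V_i\ot C_i$ are jointly injective. The $i$th ideal is generated by the image of $\fm_i$ under the evident algebra map from $V_i$. If $C$ is connected then so is (\ref{eq:glue}), by Lemma~\ref{lem:V}(3).

The algebra $\CT$ may be disconnected when $A$ has torsion. We therefore also use a version with generic fibre $K\ot\CT$ and special fibre $k$.

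\begin{lem}\label{lem:Tcirc}
$\CT^\circ=k\oplus\fm\ot\CT$ is a flat $\XX$-algebroid over $D=k\oplus\fm\ot k[U]$. Inverting the nonzero elements of $V\subseteq D$ gives an injective cartesian morphism $\CT^\circ\to K\ot\CT$. If $\CL$ is admissible then so is $\CL\ot\CT^\circ$.
\end{lem}
\begin{proof}
All structure maps of $K\ot\CT$ other than $\Delta$ visibly restrict, and $s=t$ on $V$. As a $D$-module via $s$,
\[\CT^\circ=D\oplus\bigoplus_{1\ne w\in W}(\fm\ot k[U])\,w.\]
This is flat, since $\fm\ot k[U]$ is the directed union of the free modules $x^\gamma D$, $\gamma>0$. The tensor powers of $\CT^\circ$ over $D$ are therefore $V$-torsion free, and embed in the corresponding tensor powers of $K\ot\CT$. The coproduct restricts because $\Delta(yy'vw)=yvw\ot y'w$ for $y,y'\in\fm$, and all axioms are inherited. The inclusion is cartesian because it is a localisation at elements of the base.

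If $\CL$ is admissible then $\CL\ot\CT^\circ$ is flat, and it is connected since it has the form (\ref{eq:glue}) with $C=\CL$. Tensoring the given morphisms out of $\CL$ with $\CT^\circ\to K\ot\CT$ provides the required cartesian morphisms.
\end{proof}

\begin{defi}\label{def:large}
An inclusion $\CL\subseteq\CL^+$ of $\XX$-algebroids with infinite bases $B\subseteq B^+$, together with a morphism $\CL^+\to\CL$ retracting it, is a {\em large extension} if the ideal $J=\ker(B^+\to B)$ has the following properties:
\begin{itemize}
\item[(1)] $s(J)$ and $t(J)$ generate the kernel of $\CL^+\to\CL$;
\item[(2)] every algebra map from $B^+$ to an algebra of cardinality at most $|B|$ kills $J$.
\end{itemize}
\end{defi}

By (1), each element of $\End_0(\CL^+)$ induces one of $\End_0(\CL)$. By (2), $J$ is the smallest ideal whose quotient has cardinality at most $|B|$, so each automorphism of $B^+$ induces one of $B$.

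\section{\bf Automorphisms of the base}\label{sec:base}

In this section we build a large extension in which only the elements of $N$ survive as automorphisms of $B$. Let $B$ be a connected algebra with an action of $N$, and put
\[C=B[y_{i,n}:i\in\omega_1,\ n\in N],\qquad\nu\cdot y_{i,n}=y_{i,\nu n},\]
where $\omega_1$ is the first uncountable ordinal. We call $(y_{i,n})_{n\in N}$ the $i$th block of variables and write $y_i=y_{i,1}$. Let $C_i\subset C$ be the polynomial algebra over $B$ on the other blocks. For $b\in C_i$, the ideal
\[I_{i,b}=(y_{i,n}-n\cdot b:n\in N)\]
is $N$-stable, and $C/I_{i,b}\simeq C_i$ is a free $B$-module.

\begin{lem}\label{lem:generic}
An automorphism $\phi$ of $C$ which preserves every $I_{i,b}$ is the action of an element of $N$.
\end{lem}
\begin{proof}
Put $p_i=\phi(y_i)$. For $b\in C_i$, let $p_i(b)\in C_i$ be the result of substituting $n\cdot b$ for each $y_{i,n}$. Since $y_i-b\in I_{i,b}$, we have $p_i-\phi(b)\in I_{i,b}$. Therefore
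\begin{equation}\label{eq:subst}
\phi(b)=p_i(b)\quad\text{whenever }b,\phi(b)\in C_i.
\end{equation}
For a fixed $b$, this applies to all but finitely many $i$.

Choose distinct $j,l\ge\omega$ whose blocks occur in no $p_i$ with $i<\omega$. Let $S$ be the infinite set of $i<\omega$ such that $\phi(y_j),\phi(y_l)\in C_i$. For $i\in S$, equation (\ref{eq:subst}) gives
\[p_i(y_jy_l)=p_i(y_j)\,p_i(y_l),\qquad p_i(1)=1.\]
Write $p_i=\sum_\alpha c_\alpha\prod_ny_{i,n}^{\alpha_n}$, where the $c_\alpha$ involve none of the blocks $i,j,l$. Comparing coefficients shows that the $c_\alpha$ are orthogonal idempotents with sum $1$. As $C$ is connected, $p_i$ is a single monomial with coefficient $1$. Its exponent $\alpha$ does not depend on $i\in S$, because $p_i(y_j)=\phi(y_j)$. Now (\ref{eq:subst}) gives
\[\phi(b)=\prod_n(n\cdot b)^{\alpha_n}\quad\text{for all }b\in C.\]
In particular, $\phi$ maps $B$ into $B$ and each variable to a monomial of degree $\sum_n\alpha_n$. Surjectivity forces this degree to be $1$.
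\end{proof}

\begin{lem}\label{lem:mark}
There is a $B$-algebra $C^\sharp\supseteq B$ with a compatible $N$-action, free as a $B$-module, such that every automorphism of $B$ which extends to an automorphism of $C^\sharp$ is the action of an element of $N$.
\end{lem}
\begin{proof}
List the ideals $I_{i,b}$ as $(I_\alpha)_{\alpha<\theta}$ for an ordinal $\theta$. Define recursively
\[C_{<\alpha}=C\oplus\bigoplus_{\beta<\alpha}\fm_\beta\ot C/I_\beta,\qquad\kappa_\alpha=|C_{<\alpha}|,\qquad V_{\kappa_\alpha}=k\oplus\fm_\alpha,\]
and put $C^\sharp=C_{<\theta}$. This is free over $B$, and $N$ acts on it, trivially on the $\fm_\alpha$.

By Lemma~\ref{lem:V}(1), $J_\alpha=\bigoplus_{\beta\ge\alpha}\fm_\beta\ot C/I_\beta$ is the smallest ideal of $C^\sharp$ whose quotient has cardinality at most $\kappa_\alpha$. So an automorphism of $C^\sharp$ preserves all $J_\alpha$, and induces an automorphism $\phi$ of $C=C^\sharp/J_0$. The annihilator of $J_\alpha/J_{\alpha+1}$ is $I_\alpha\oplus\bigoplus_{\beta\ne\alpha}\fm_\beta\ot C/I_\beta$, whose image in $C$ is $I_\alpha$. Hence $\phi$ preserves every $I_\alpha$, and Lemma~\ref{lem:generic} applies.
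\end{proof}

\begin{prop}\label{prop:base}
Every admissible $\CL$ with infinite base $B$ has an admissible large extension $\CL^+$ such that each automorphism of $B^+$ induces on $B$ the action of an element of $N$.
\end{prop}
\begin{proof}
The algebra $B$ is connected because it embeds in $\CL$. Take $C^\sharp$ as in Lemma~\ref{lem:mark} and $V=V_{|B|}$, and put
\[J=\fm\ot C^\sharp,\qquad B^+=B\oplus J\subseteq V\ot C^\sharp,\qquad\CL^+=B^+\ot_B\CL\ot_BB^+.\]
This pullback is a large extension, by right exactness of the tensor product and Lemma~\ref{lem:V}(1).

Since $B^+$ is free over $B$, the module $\CL^+$ is a direct sum of copies of $B^+\ot_B\CL$, so it is flat. If $Y$ is a connected $B$-algebra then $B^+\ot_BY=Y\oplus\fm\ot(C^\sharp\ot_BY)$ is connected. Using this twice shows that $\CL^+$ is connected. A cartesian morphism $\CL\to P$ with $P$ toric induces a cartesian morphism $\CL^+\to B^+\ot_BP\ot_BB^+$. Its target is the pullback of $P$ to $B^+\ot_BB_P$, which is toric. Joint injectivity is preserved, again by freeness. So $\CL^+$ is admissible.

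We claim that $\End_{B^+}(J)=V\ot C^\sharp$, acting by multiplication. This action is faithful. Conversely, let $T:J\to J$ be $B^+$-linear. For $y,y'\in\fm$ we have $y'T(y)=yT(y')$. So there is $c\in K\ot C^\sharp$ with $T(y)=yc$ for all $y\in\fm$, and $c\in V\ot C^\sharp$ by Lemma~\ref{lem:V}(2). For $j\in J$ we get $yT(j)=jT(y)=ycj$, hence $T(j)=cj$, as claimed.

An automorphism of $B^+$ preserves $J$. Acting by conjugation on $\End_{B^+}(J)$, it therefore extends to an automorphism of $V\ot C^\sharp$ preserving $J$. On the quotient by $J$, this is an automorphism of $C^\sharp$ extending the one induced on $B$. We conclude by Lemma~\ref{lem:mark}.
\end{proof}

\section{\bf Vertical symmetries}\label{sec:ver}

We next build a large extension in which only the translations $L_{\sigma_a}$, $a\in A$, survive in $\End_0(\CL)$. We first find conditions which single these out, and then impose them by gluing. Let $\CL$ be admissible and put
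\[\CH=\CL\ot\CT_1\ot\CT_2\ot\CT_3,\]
where $\CT_j$ is a copy of $\CT$ with generating grouplike $z^{(j)}$.

\begin{lem}\label{lem:test}
There is a set of cartesian morphisms $g_i:\CH\to P_i$, with $P_i$ toric, having the following property. Suppose that $G\in\End_0(\CH)$ maps $\CL$ and each $\CL\ot\CT_j$ into itself, and that $g_{i*}G\in\End_0(P_i)$ for all $i$. Then $G|_\CL=L_{\sigma_a}$ for some $a\in A$.
\end{lem}
\begin{proof}
Fix a jointly injective set of cartesian morphisms $h:\CL\to P$ with $P$ toric and nonzero. Each gives a cartesian morphism
\[\hat h:\CL\ot\CT_1\ot\CT_2\to\hat P:=P\ot k^Q\ot\CT_1\ot\CT_2,\]
where $Q$ acts by left translation on the algebra $k^Q$ of functions. For every grouplike $\zeta\in\hat P$, define $g_{h,\zeta}:\CH\to\hat P\ot\CE$ to be $\hat h$ on the first three factors and $\ev_{\zeta\partial}$ on $\CT_3$. The target is toric. The map whose bijectivity says that $g_{h,\zeta}$ is cartesian is
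\[\big(\hat P\ot B_\CE\big)[z_n^{\pm1}:n\in N]\to\hat P\ot\CE=\big(\hat P\ot B_\CE\big)[(n\cdot\partial)^{\pm1}:n\in N],\qquad z_n\mapsto(n\cdot\zeta)(n\cdot\partial).\]
It rescales Laurent variables by units, so it is bijective. We take the $g_{h,\zeta}$ as the $g_i$.

Let $G$ be as stated and write $G(z^{(3)})=z^{(3)}u$ with $u\in\CL\ot\CT$. For a grouplike $\xi$, let $u(\xi)$ denote the image of $u$ under $h$ and $\ev_\xi$. Since $G$ preserves $\CL\ot\CT_1\ot\CT_2$, we can form $\hat G=\hat h_*G$. The endomorphism $(g_{h,\zeta})_*G$ restricts to $\hat G$ on $\hat P$, because the two agree on $s(B_{\hat P})$ and on the image of $\hat h$. By hypothesis, it fixes the images of $s$ and $t$. So $\hat G\in\End_0(\hat P)$, and $\partial$ is fixed. Evaluating on $\zeta\partial=g_{h,\zeta}(z^{(3)})$ gives $\hat G(\zeta)=\zeta\,u(\zeta\partial)$. Applying $\CE\to k$, or taking $\zeta=1$, we obtain respectively
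\begin{equation}\label{eq:u}
\hat G(\zeta)=\zeta\,u(\zeta)\quad\text{for all grouplike }\zeta\in\hat P,\qquad u(\partial)=1.
\end{equation}
We determine $u$ in three steps.

(i) Since $\hat G$ is an algebra map, $u(z^{(1)}z^{(2)})=u(z^{(1)})u(z^{(2)})$ and $u(1)=1$. Write $u=\sum_gX_g\ot g$, with $g\in U\times W$ and $X_g\in\CL$. By Lemma~\ref{lem:T}(2), these equations say
\[\sum_gh(X_g)\ot g\ot g=\sum_{g,g'}h(X_gX_{g'})\ot g\ot g',\qquad\sum_gh(X_g)=1.\]
As the $h$ are jointly injective, the $X_g$ are orthogonal idempotents with sum $1$. Since $\CL$ is connected, $u=vw$ for some $v\in U$ and $w\in W$.

(ii) Identify $B_\CE$ with $k[W]$ by $\beta_n=z_n$. Then $\sigma_m(n\cdot\partial)=d[m,n]$, so
\[1=u(\partial)=s\big(d(v)w^{-1}\big)\,t(w)\in\CE.\]
Hence $w=1$ and $d(v)=1$. By Lemma~\ref{lem:T}(3), $u=\prod_q[a_q,n_q]$ with $a_q\in A$.

(iii) Let $\delta_q\in k^Q$ be the characteristic function of $q$. The element $\zeta=\delta_1z^{(1)}+1-\delta_1$ is grouplike, and
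\[\ev_\zeta[a,n_q]=\delta_q[a,n_q]+1-\delta_q\qquad(a\in A),\]
with $[a,n_q]$ on the right taken in $\CT_1$. Multiplying the first equation of (\ref{eq:u}) by $\delta_1$, which $\hat G$ fixes, gives
\[\delta_1z^{(1)}u(z^{(1)})=\delta_1\hat G(z^{(1)})=\delta_1\hat G(\zeta)=\delta_1z^{(1)}[a_1,1].\]
Thus $u=[a,1]$ with $a=a_1$.

Now (\ref{eq:u}) reads $\hat G(\zeta)=s(\sigma_a(\zeta))\zeta=L_{\sigma_a}(\zeta)$. Both maps lie in $\End_0(\hat P)$ and $\hat P$ is toric, so $\hat G=L_{\sigma_a}$. Therefore $hG=hL_{\sigma_a}$ on $\CL$ for every $h$, which gives the result.
\end{proof}

\begin{lem}\label{lem:force}
Let $\CL'$ be admissible, let $f_i:\CL'\to P_i$ be a set of cartesian morphisms with $P_i$ toric, and let $V=k\oplus\fm$ be any $V_\kappa$. Then
\[\CL^+=\CL'\oplus\bigoplus_i\fm\ot P_i\]
is an admissible $\XX$-algebroid. Each $F\in\End_0(\CL^+)$ induces an element $F'\in\End_0(\CL')$ on the quotient, and $f_{i*}F'\in\End_0(P_i)$ for all $i$.
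\end{lem}
\begin{proof}
Write $B',B_i$ for the bases and put $B^+=B'\oplus\bigoplus_i\fm\ot B_i$, with $s,t$ defined on each summand. Since the $f_i$ are cartesian, $\CL^+=B^+\ot_{B'}\CL'$. So $\CL^+$ is flat over $B^+$, and
\[\CL^+\ot_{B^+}\CL^+=\CL^+\ot_{B'}\CL'=(\CL'\ot_{B'}\CL')\oplus\bigoplus_i\fm\ot(P_i\ot_{B_i}P_i),\]
and similarly for three factors. All structure maps can thus be defined, and all axioms checked, one summand at a time. The algebra $\CL^+$ has the form (\ref{eq:glue}), so it is connected. The projections $\pi:\CL^+\to\CL'$ and $\pi_i:\CL^+\to V\ot P_i$ are jointly injective. They are cartesian, because $\CL'\to\CL^+$ and its composites with them are. Hence $\CL^+$ is admissible.

The kernel of $\pi$ is generated by elements of $s(B^+)$, so $F$ induces $F'\in\End_0(\CL')$. The map $\pi_{i*}F$ is $V$-linear. It fixes $y\ot t(b)=\pi_it(y\ot b)$ for all $y\in\fm$ and $b\in B_i$, and therefore fixes $1\ot t(b)$. Its reduction modulo $\fm$ is $f_{i*}F'$, since $\pi_i$ reduces to $f_i\pi$. Thus $f_{i*}F'$ fixes $t(B_i)$ pointwise.
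\end{proof}

\begin{prop}\label{prop:ver}
Every admissible $\CL$ with infinite base $B$ has an admissible large extension $\CL^+$ such that each $F\in\End_0(\CL^+)$ induces $L_{\sigma_a}$ on $\CL$ for some $a\in A$.
\end{prop}
\begin{proof}
Take $V=V_{|B|}$ and consider
\[\CL'=\CL\ot\CT_1^\circ\ot\CT_2^\circ\ot\CT_3^\circ\ \subseteq\ V^{\ot3}\ot\CH\ \subseteq\ K^{\ot3}\ot\CH.\]
By Lemma~\ref{lem:Tcirc}, $\CL'$ is admissible and its inclusion in $K^{\ot3}\ot\CH$ is a cartesian localisation. With $g_i$ as in Lemma~\ref{lem:test}, let $f_i:\CL'\to K^{\ot3}\ot P_i$ be the restriction of $\id\ot g_i$. Let $\CL^+$ be the result of applying Lemma~\ref{lem:force} to the $f_i$. The kernels of $\CL^+\to\CL'\to\CL$ and of $B^+\to B$ are generated by images of $\fm$ under algebra maps $V\to B^+$. So $\CL^+$ is a large extension of $\CL$ by Lemma~\ref{lem:V}(1).

Let $F\in\End_0(\CL^+)$ induce $F'$ on $\CL'$, and let $\tilde F\in\End_0(K^{\ot3}\ot\CH)$ be the localisation of $F'$. For $j=1,2,3$, let $\CL'_j$ be obtained from $\CL'$ by replacing the factor $\CT_j^\circ$ with $V\ot\CT_j$. If $X\in\CL'_j$ then $\fm X\subseteq\CL'$, where we use the $j$th copy of $\fm$. Hence $\fm\tilde F(X)\subseteq\CL'\subseteq\CL'_j$, and Lemma~\ref{lem:V}(2) gives $\tilde F(X)\in\CL'_j$.

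The three subalgebras $\CL'_j$ generate $V^{\ot3}\ot\CH$, so $\tilde F$ preserves this algebra too. Reducing along $V^{\ot3}\to k$ gives $G\in\End_0(\CH)$. The reduction maps $\CL'_j$ onto $\CL\ot\CT_j$ and restricts to the retraction $\CL'\to\CL$. So $G$ preserves each $\CL\ot\CT_j$ and $\CL$, and $G|_\CL$ is the endomorphism induced by $F$.

Finally, $f_{i*}F'=(\id\ot g_i)_*\tilde F$ fixes $t(B_{P_i})$ pointwise by Lemma~\ref{lem:force}. It preserves $V^{\ot3}\ot P_i$, since this is generated by $s(B_{P_i})$ and the image of $V^{\ot3}\ot\CH$. Its reduction along $V^{\ot3}\to k$ is $g_{i*}G$. Thus $g_{i*}G\in\End_0(P_i)$ for all $i$, and Lemma~\ref{lem:test} applies.
\end{proof}

\section{\bf Realisation of crossed modules}\label{sec:real}

Each of Propositions~\ref{prop:base} and~\ref{prop:ver} removes unwanted symmetries of $\CL$, but may create new ones on the part that is added. These are removed in turn by iterating.

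\subsection{The realisation theorem}

\begin{thm}\label{thm:main}
Let $k$ be a field and $\XX=(M,N,\mu,\la)$ a crossed module of groups. There is a commutative Hopf algebroid $\CL$ over $k$, faithfully flat over its base $B$ via both $s$ and $t$, with an isomorphism of crossed modules
\[\XX\ \simeq\ \big(\CB(\CL),\Aut(\CL),\Ad,\la\big).\]
Moreover, $\Aut(\CL)\to\Aut(B)$ is an isomorphism, and the vertical bisections correspond to $\ker\mu$.
\end{thm}
\begin{proof}
Let $Q$ permute the variables of $k[w_q:q\in Q]$ by left translation. Then $\CE\ot k[w_q:q\in Q]$ is flat, toric and a domain, hence admissible. By Lemma~\ref{lem:Tcirc}, so is
\[\CL_0=\CE\ot k[w_q:q\in Q]\ot\CT^\circ,\]
for any choice of $V$. Its base $B_0$ is infinite, and the three factors provide the following properties:
\begin{itemize}
\item[(a)] $N$ acts faithfully on $B_0$;
\item[(b)] $w_1\in B_0$ obeys $s(w_1)=t(w_1)$ and has stabiliser $\mu(M)$ in $N$;
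\item[(c)] $a\mapsto\sigma_a$ is injective on $A$.
\end{itemize}
For (c), note that $\sigma_a(yz)=y[a,1]$ for $y\in\fm$, and use Lemma~\ref{lem:T}(3).

Define admissible large extensions $\CL_r\subseteq\CL_{r+1}$, using Proposition~\ref{prop:base} for even $r$ and Proposition~\ref{prop:ver} for odd $r$. Put $\CL=\bigcup_r\CL_r$ and $B=\bigcup_rB_r$. Tensor products commute with directed colimits, so $\CL$ is an $\XX$-algebroid over $B$. It is the directed colimit of the flat modules $B\ot_{B_r}\CL_r$, so it is flat, and hence faithfully flat via $s$ and $t$. The retractions combine to jointly injective morphisms $\CL\to\CL_r$.

Let $J_r=\ker(B\to B_r)$. It is the sum of the kernels of $B_{j+1}\to B_j$ for $j\ge r$. By Definition~\ref{def:large}, it is therefore the smallest ideal of $B$ whose quotient has cardinality at most $|B_r|$, and $s(J_r),t(J_r)$ generate the kernel of $\CL\to\CL_r$.

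Consequently, any $\phi\in\Aut(B)$ induces compatible automorphisms of all $B_r$. For even $r$, this automorphism is given by an element of $N$, by Proposition~\ref{prop:base}. By (a), that element does not depend on $r$. Likewise, any $F\in\End_0(\CL)$ induces compatible elements of all $\End_0(\CL_r)$. For odd $r$, this is some $L_{\sigma_a}$ by Proposition~\ref{prop:ver}, and $a$ does not depend on $r$ by (c). We have shown that
\begin{equation}\label{eq:rigid}
\Aut(B)=N,\qquad\End_0(\CL)=\{L_{\sigma_a}:a\in A\}.
\end{equation}

It remains to see that the morphism $\XX\to\XX(\CL)$ is bijective. By (a), it is injective on $N$. If $\sigma_m=\eps$ then $\mu(m)=1$, and $m=1$ by (c).

Let $(\Phi,\phi)\in\Aut(\CL)$. By (\ref{eq:rigid}), after composing with an element of $N$ we may assume $\phi=\id$. Then $\Phi\in\End_0(\CL)$, so $\Phi=L_{\sigma_a}$ for some $a$. Now $\sigma_a=\eps\Phi=\eps$, and hence $\Phi=\id$.

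Let $\sigma\in\CB(\CL)$. By (\ref{eq:rigid}), $\phi_\sigma$ is the action of some $n\in N$. Since $n\cdot w_1=\sigma s(w_1)=\sigma t(w_1)=w_1$, property (b) gives $n=\mu(m)$ for some $m\in M$. The bisection $\eta=\sigma*\sigma_m^{-1}$ is vertical, so $L_\eta\in\End_0(\CL)$ and $L_\eta=L_{\sigma_a}$ for some $a\in A$. Applying $\eps$ gives $\eta=\sigma_a$, and so $\sigma=\sigma_{am}$. The last assertions of the theorem follow from (\ref{eq:rigid}) and (a).
\end{proof}

Together with Theorem~\ref{thm:cross}, this gives the following characterisation.

\begin{cor}\label{cor:char}
Let $k$ be a field, $\mu:M\to N$ a group homomorphism and $\la$ an action of $N$ on $M$. The following are equivalent for the quadruple $(M,N,\mu,\la)$:
\begin{itemize}
\item[(1)] it is a crossed module;
\item[(2)] it is isomorphic to $\XX(\CL)$ for a left bialgebroid $\CL$ over some $k$-algebra;
\item[(3)] it is isomorphic to $\XX(\CL)$ for a flat commutative Hopf algebroid $\CL$ over some $k$-algebra.
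\end{itemize}
\end{cor}

Every 2-group is equivalent to one given by a crossed module, and 2-groups are classified by a group $Q$, a $Q$-module $A$ and a class in $H^3(Q,A)$, see \cite{BL}. All such triples therefore occur for Hopf algebroids, with $Q$ the cokernel and $A$ the kernel of $\Ad$.

\subsection{An obstruction over noetherian bases}

Finally, we show that non-noetherian bases cannot be avoided, even if one gives up commutativity, flatness and the Hopf condition.

\begin{prop}\label{prop:noeth}
Let $\ell\ne\operatorname{char}k$ be a prime and $\CL$ a left bialgebroid over a left or right noetherian algebra $B$. If the group of invertible vertical bisections has a subgroup $A\simeq\bigoplus_{\mathbb N}\mathbb Z/\ell$, then it is uncountable. In particular, $\XX(\CL)$ is never isomorphic to $\bigoplus_{\mathbb N}\mathbb Z/\ell\to1$.
\end{prop}
\begin{proof}
We treat the right noetherian case, the other being symmetric. For $X\in\CL$, let $f_X:A\to B$ be the function $\eta\mapsto\eta(X)$. Since $f_X(\sigma*\eta)=f_{\one X}(\eta)\sigma(\two X)$, the translates of $f_X$ lie in a finitely generated right $B$-module of functions. So they span a noetherian module $Y$, on which $A$ acts $B$-linearly.

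As $Y$ has finite uniform dimension, there is a bound $e$ on the number of nonzero summands in a direct decomposition of $Y$. For a finite subgroup $A'\subset A$, the algebra $k[A']$ is commutative and semisimple, so its image in $\End_B(Y)$ is a product of at most $e$ fields. The image of $A'$ thus has order at most $\ell^e$. Hence $A$ acts on $Y$ through a finite quotient, and $f_X$ is constant on the cosets of a subgroup of finite index.

Give $B$ the discrete topology and let $\bar A$ be the closure of $A$ in the product $B^\CL$. It is compact Hausdorff, since every $f_X$ takes finitely many values. Each nonempty open subset contains a coset of a finite index subgroup of $A$. So $\bar A$ has no isolated points, and is uncountable by the Baire category theorem.

An element $\sigma\in\bar A$ agrees on any finite subset of $\CL$ with some element of $A$. It therefore obeys the axioms of a vertical bisection and the equation $\sigma^{*\ell}=\eps$, since each instance of these involves only finitely many of its values. This proves the first claim. The second follows because $\Aut(\CL)=1$ forces every invertible bisection to be vertical, by Theorem~\ref{thm:cross}.
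\end{proof}

\end{document}
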